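\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{{\bf 1}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Ci}{{\mathcal C}^\infty}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\Lg}{{\mathfrak L}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\de}{{\rm d}}
\newcommand{\supp}{\operatorname{supp}}
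\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Enveloping algebras and the failure of Peetre's theorem]
{On universal enveloping algebras and the failure of Peetre's theorem in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a closed subspace of $c_0$ and a continuous, translation-invariant, local operator on its smooth functions whose value at a point is not determined by the Taylor series at that point. The operator annihilates every real analytic function. Thus Peetre's theorem, Schwartz's theorem on distributions supported at a point, and the $\Cc^3$ Weierstrass theorem on compact sets all fail in Banach spaces, and the enveloping algebra of a Banach-Lie group need not be dense in its algebra of invariant local operators. We also characterize the topological groups for which these two algebras coincide, and we determine all invariant local operators on linear Banach-Lie groups whose Lie algebras have the approximation property. This answers a problem of Belti\c t\u a and Nicolae.
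\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Differentiation along one-parameter subgroups is available on every topological group. It provides a common language for the Lie theory of locally compact groups (\cite{HM07}), of Lie groups modeled on locally convex spaces (\cite{KM97}, \cite{Ne06}, \cite{GN26}), and of pre-Lie groups (\cite{BCR81}). One would like this language to include the universal enveloping algebra. For a finite-dimensional Lie group, that algebra is generated by the left-invariant vector fields. By a theorem of Schwartz \cite{Sc66} it is also the algebra of distributions supported at the unit, and by a theorem of Peetre \cite{Pe60} it is the algebra of left-invariant operators that do not enlarge supports. One principle lies behind both descriptions: if a continuous linear functional depends only on the germ of a smooth function at a point, then it depends only on the Taylor series at that point.

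Belti\c t\u a and Nicolae \cite{BN14} attached two algebras $\Uc_0(G)\subseteq\Uc(G)$ to an arbitrary topological group~$G$. The first is generated by the derivatives $D_\gamma$ along one-parameter subgroups, and the second consists of all continuous left-invariant local operators. Their main problem \cite[Problem 3.14]{BN14} asks how large the gap between these algebras is, and when it vanishes. They showed that $\Uc_0(G)$ is dense in $\Uc(G)$ if $G$ is a Banach-Lie group whose Lie algebra has a bump function with all derivatives bounded \cite[Cor. 5.3]{BN14}. Density is exactly the above principle, and their hypothesis excludes spaces as common as $\ell^1$, $c_0$ and $\Cc[0,1]$.

Our main result is that the principle is false, already for the additive group of a Banach space. We construct a closed subspace $\Xc\subseteq c_0$, an operator $D\in\Uc(\Xc)$, and a function $f_0\in\Ci(\Xc)$ such that
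$$f_0^{(k)}(0)=0\ \text{ for all }k\ge0,\qquad\text{and yet}\qquad (Df_0)(0)=1$$
(Theorem~\ref{main}). Moreover, $D$ is a derivation of $\Ci(\Xc)$, and $Df=0$ for every real analytic function~$f$. It follows that $f_0$ cannot be approximated on compact sets, together with its first three derivatives, by continuous polynomials or even by real analytic functions (Corollary~\ref{weier}). These phenomena are not caused by a shortage of smooth functions, since $\Xc$ has smooth partitions of unity.

Two positive results accompany the example. First, for every topological group we prove that $\Uc_0(G)=\Uc(G)$ if and only if the operators $D_\gamma$ span a finite-dimensional space whenever $\gamma$ runs over a compact set (Theorem~\ref{equal}). Second, let $G$ be a Banach-Lie group whose Lie algebra $\g$ has the approximation property, and suppose that $G$ has enough global smooth functions, as all linear groups do. Then symmetrization is a linear isomorphism
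$$\bigoplus_{j\ge0}\widehat S^j(\g)_{\CC}\simeq\Uc(G),$$
where $\widehat S^j(\g)$ is the completed projective symmetric tensor power, and $\Uc_0(G)$ corresponds to the algebraic tensors (Theorem~\ref{pbw}). In this case the gap is exactly a completion. We do not obtain a characterization of all groups for which $\Uc_0(G)$ is dense.

The closest earlier work known to us is the following.
\begin{itemize}
\item Local operators on locally compact groups were described in \cite{Ed88} and \cite{Ak95}. Versions of Peetre's theorem on Banach spaces with suitable bump functions are in \cite{WD73} and \cite{LW11}.
\item Polynomial approximation on compact sets, with derivatives, holds in Banach spaces with the approximation property; see \cite{BG76}, \cite{PG76}, \cite{AP80}, and the recent account in \cite{ST26}. Polynomial approximation on \emph{balls} fails even in Hilbert space \cite{NS73}. We know of no earlier counterexample on compact sets in which all continuous polynomials are allowed.
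\item Point derivations that are not directional derivatives appear in \cite[\S 28]{KM97} as operational tangent vectors. The examples given there factor through a finite Taylor polynomial.
\item Borel's theorem on prescribed Taylor series holds on Banach spaces with suitable bump functions or cutoff maps (\cite{We73}, \cite[Th. 4.2]{BR17}). We show in passing that it fails on $\ell^1\times c_0$ (Proposition~\ref{borel}).
\end{itemize}

The construction borrows several ideas. The telescoping of normalized traces, with a random choice of bases, comes from the counterexamples of Enflo \cite{En73} and Davie \cite{Da73} to the approximation problem. We make it nonlinear by Gaussian interpolation and integration by parts, in the manner of Slepian and Stein. The near constancy of smooth functions along suitable walks with small steps underlies the results on nonexistence of bump functions in \cite{BF66} and \cite{We73}. To annihilate the polynomials we use Stieltjes' function with vanishing moments \cite{St94}.

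Section~\ref{Sect2} fixes the definitions. Section~\ref{Sect3} treats the equality $\Uc_0(G)=\Uc(G)$. Section~\ref{Sect4} contains the main construction and depends only on Section~\ref{Sect2}. Section~\ref{Sect5} deals with Banach-Lie groups and the approximation property.

\subsection*{General notation}
Topological groups are Hausdorff, with unit $\one$. Banach spaces are real, and functions are complex-valued unless we say otherwise. We write $f^{(j)}$ for Fr\'echet derivatives and $\partial_v$ for directional derivatives. We fix a smooth function $\chi\colon\RR\to[0,1]$ with support in $(-1,1)$ and $\chi=1$ on $[-\frac12,\frac12]$. The letter $C$ denotes constants that may change from line to line.

\section{Preliminaries}\label{Sect2}

We recall the setting of \cite{BCR81} and \cite{BN14} and collect a few standard facts.

\subsection*{Smooth functions and invariant local operators}

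Let $G$ be a topological group. Let $\Lg(G)$ be the space of continuous homomorphisms $\RR\to G$, with the topology of uniform convergence on compact sets. For $\gamma\in\Lg(G)$ put
$$(D_\gamma f)(x)=\frac{\de}{\de t}\Big\vert_{t=0}f(x\gamma(t)).$$

\begin{definition}
A function $f$ on an open set $V\subseteq G$ is \emph{smooth} if, for every $j\ge0$, the function $(x,\gamma_1,\dots,\gamma_j)\mapsto(D_{\gamma_1}\cdots D_{\gamma_j}f)(x)$ exists and is continuous on $V\times\Lg(G)^j$. We denote by $\Ec(V)$ the space of smooth functions with the seminorms
$$p_{K,\Lambda,k}(f)=\sup\{|(D_{\gamma_1}\cdots D_{\gamma_j}f)(x)| : x\in K,\ 0\le j\le k,\ \gamma_i\in\Lambda\},$$
where $K\subseteq V$ and $\Lambda\subseteq\Lg(G)$ are compact. We call $k$ the \emph{order} of the seminorm.
\end{definition}

By the chain rule, $h(f_1,\dots,f_m)$ is smooth if $h\in\Ci(\RR^m)$ and the $f_i$ are real and smooth. It depends continuously on the $f_i$ with respect to each $p_{K,\Lambda,k}$.

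\begin{definition}
The algebra $\Uc(G)$ consists of the continuous linear operators $D$ on $\Ec(G)$ such that
$$(\forall f\in\Ec(G))(\forall x\in G)\quad \supp Df\subseteq\supp f,\quad D(f\circ L_x)=(Df)\circ L_x,$$
where $L_x(y)=xy$. It carries the topology given by the seminorms $D\mapsto|(Df)(\one)|$. The unital subalgebra generated by the operators $D_\gamma$ is denoted by $\Uc_0(G)$.

A function $f$ is \emph{flat} at $\one$ if $(Df)(\one)=0$ for all $D\in\Uc_0(G)$. A \emph{local functional} is a continuous linear functional on $\Ec(G)$ that annihilates every function vanishing on a neighborhood of~$\one$.
\end{definition}

\begin{remark}\label{closure}
If $D\in\Uc(G)$, then $u_D(f):=(Df)(\one)$ is a local functional. It determines $D$, since $(Df)(x)=u_D(f\circ L_x)$. By the Hahn-Banach theorem, $D$ lies in the closure of $\Uc_0(G)$ if and only if $u_D$ annihilates all functions flat at~$\one$.
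\end{remark}

\subsection*{Some auxiliary facts}

\begin{lemma}\label{series}
Let $j\ge1$, let $(\gamma_i)$ be a sequence in a compact set $\Lambda\subseteq\Lg(G)$, and let $\sum|c_i|<\infty$. Then $D=\sum_ic_iD_{\gamma_i}^j$ belongs to $\Uc(G)$.
\end{lemma}

\begin{proof}
Fix $f\in\Ec(G)$ and $m\ge0$. As $\Lambda$ is compact, $(D_{\beta_1}\cdots D_{\beta_m}D_\gamma^jf)(x)$ is bounded for $\gamma\in\Lambda$ and $(x,\beta_1,\dots,\beta_m)$ near any given point of $G\times\Lg(G)^m$. So the series for $Df$ and all its termwise derivatives converge locally uniformly. Hence $Df$ is smooth, and $p_{K,\Lambda',k}(Df)\le\sum|c_i|\,p_{K,\Lambda\cup\Lambda',k+j}(f)$. Locality and invariance hold term by term.
\end{proof}

If $G$ is a Banach-Lie group with Lie algebra $\g$, we identify $\g$ with $\Lg(G)$ through the exponential map. This applies in particular to the additive group of a Banach space.

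\begin{lemma}\label{chart}
On a Banach-Lie group, the smooth functions are the Fr\'echet $\Ci$ functions. If $\exp\colon\Omega\to U$ is a diffeomorphism between open sets, then $f\mapsto f\circ\exp$ identifies $\Ec(U)$ with $\Ec(\Omega)$. Each seminorm of order $k$ on either space is dominated by a multiple of a seminorm of order $k$ on the other.
\end{lemma}

\begin{proof}
Let $f$ be smooth, and let $c(t)=g\exp\xi(t)$ be a smooth curve with $\xi(0)=0$. Then
$$\frac{f(c(t))-f(g)}{t}=\int_0^1(D_{\xi(t)/t}f)(g\exp(s\xi(t)))\,\de s\longrightarrow(D_{\xi'(0)}f)(g).$$
Thus in every chart $f$ has jointly continuous directional derivatives, and $D_xf$ is linear in~$x$. The same applies to the functions $D_{x_1}\cdots D_{x_j}f$. By induction, $f$ has jointly continuous directional derivatives of all orders, which in a Banach space is equivalent to Fr\'echet smoothness. The converse and the comparison of seminorms follow from the chain rule, since in the chart $D_x$ is the vector field $y\mapsto A(y)x$, where $A(y)$ is invertible and depends smoothly on~$y$.
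\end{proof}

The next lemma combines results of Grothendieck and Terzio\u glu \cite{Te71}.

\begin{lemma}\label{factor}
Let $K$ be a compact subset of a Banach space $\Xc_0$. There is a Banach space $\Xc_1$, continuously included in $\Xc_0$, such that $K$ is a compact subset of $\Xc_1$ and the inclusion factors as $TA$, where $A\colon\Xc_1\to\Xc$ and $T\colon\Xc\to\Xc_0$ are bounded operators and $\Xc$ is a closed subspace of~$c_0$.
\end{lemma}

\begin{proof}
Every compact subset of a Banach space lies in the closed convex hull of a null sequence \cite[Prop. 1.e.2]{LT77}. Take such a sequence $(z_i)$ for $K$. The closed absolutely convex hull of the vectors $\|z_i\|^{-1/2}z_i$ with $z_i\ne0$ is compact. So it is the unit ball of a Banach space $\Xc_1$ whose inclusion $\iota$ into $\Xc_0$ is a compact operator. Since $z_i\to0$ in $\Xc_1$, the closed convex hull of $(z_i)$ in $\Xc_1$ is compact. It is then closed in $\Xc_0$ and contains $K$, so $K$ is compact in~$\Xc_1$.

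The adjoint $\iota^*$ is compact, so it maps the unit ball of $\Xc_0^*$ into the closed convex hull of a null sequence $(\ell_i)$ in $\Xc_1^*$. Put $Az=(\ell_i(z))_i\in c_0$, and let $\Xc$ be the closure of $A\Xc_1$. The inequality $\|\iota z\|\le\|Az\|$ provides~$T$.
\end{proof}

\section{Equality of the two enveloping algebras}\label{Sect3}

In this section $G$ is an arbitrary topological group. We first identify $\Uc_0(G)$ and then decide when it equals $\Uc(G)$.

\subsection*{The algebra generated by the one-parameter subgroups}

The following is the usual proof of the Poincar\'e-Birkhoff-Witt theorem by test functions (compare \cite{CW99}). We include it to point out that it needs no bump functions.

\begin{proposition}\label{algpbw}
Let $\mathfrak l$ be the complex Lie subalgebra of $\Uc(G)$ generated by the operators $D_\gamma$. The natural homomorphism $U(\mathfrak l)\to\Uc_0(G)$ is an isomorphism.
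\end{proposition}

\begin{proof}
It is onto by definition. Let $X_1,\dots,X_d\in\mathfrak l$ be linearly independent. They are derivations, and the functionals $u_{X_i}$ are linearly independent by Remark~\ref{closure}. So there are $f_1,\dots,f_d\in\Ec(G)$ with
\begin{equation}\label{dual}
f_j(\one)=0,\qquad (X_if_j)(\one)=\delta_{ij}.
\end{equation}
For multi-indices with $|\alpha|\le|\beta|$, the Leibniz rule gives $(X^\alpha f^\beta)(\one)=\alpha!\,\delta_{\alpha\beta}$. Hence the ordered monomials $X^\alpha$ are linearly independent operators. Since the ordered monomials in a basis of $\mathfrak l$ span $U(\mathfrak l)$, the homomorphism is injective.
\end{proof}

\subsection*{A necessary and sufficient condition}

There are no coordinates on $G$ with which to build cutoff functions. We build them from the derivatives of the function that is to be cut off.

\begin{lemma}\label{cutoff}
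Let $X_i=D_{\gamma_i}$ for $1\le i\le d$. For a word $I=(i_1,\dots,i_j)$ of length $|I|=j\ge0$, put $X_I=X_{i_1}\cdots X_{i_j}$. Let $u$ be a local functional such that
$$(\forall f\in\Ec(G))\quad |u(f)|\le C\max_{|I|\le k}\sup_K|X_If|$$
for some compact $K\subseteq G$. Then $u$ is a linear combination of the functionals $u_{X_I}$ with $|I|\le k$.
\end{lemma}

\begin{proof}
It suffices to show that $u(f)=0$ for every real $f$ with $(X_If)(\one)=0$ for all $|I|\le k$. For $0<\varepsilon<1$ and every word $I$ put
$$g_I=\varepsilon^{|I|-k-1}X_If,\qquad\text{and let}\qquad\psi=\prod_{|I|\le k}\chi(g_I).$$
Then $\psi=1$ near $\one$, so $u(f)=u(\psi f)$, and $\psi f=\varepsilon^{k+1}\psi g_\emptyset$.

We have $\varepsilon X_ig_I=g_{(i,I)}$. Hence, for $|J|\le k$, the function $\varepsilon^{|J|}X_J(\psi g_\emptyset)$ is a finite sum of terms whose form does not depend on~$\varepsilon$. Each term is a monomial in the $g_I$ with $|I|\le2k$, multiplied by a product $\prod_{|I|\le k}\chi^{(m_I)}(g_I)$. Where this product is nonzero we have $|g_I|\le1$ for $|I|\le k$. For $|I|>k$ we have $|g_I|\le|X_If|$ everywhere. All the terms are therefore bounded on $K$ independently of $\varepsilon$, and
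$$\sup_K|X_J(\psi f)|\le C\varepsilon^{k+1-|J|}\le C\varepsilon.$$
Letting $\varepsilon\to0$ gives $u(f)=0$.
\end{proof}

\begin{theorem}\label{equal}
For every topological group $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $\Uc_0(G)=\Uc(G)$.
\item[(b)] For every compact set $\Lambda\subseteq\Lg(G)$, the linear span of $\{D_\gamma:\gamma\in\Lambda\}$ is finite-dimensional.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (b), let $D\in\Uc(G)$, and choose a seminorm with $|u_D|\le Cp_{K,\Lambda,k}$. Select a basis $X_1,\dots,X_d$ of the span in (b) among the operators $D_\gamma$, $\gamma\in\Lambda$. With $f_i$ as in \eqref{dual} we have $D_\gamma=\sum_i(D_\gamma f_i)(\one)X_i$ for $\gamma\in\Lambda$. These coefficients are continuous in $\gamma$, hence bounded on~$\Lambda$. So Lemma~\ref{cutoff} applies to $u_D$, and $D\in\Uc_0(G)$ by Remark~\ref{closure}.

If (b) fails, there is a sequence $(\gamma_i)$ in a compact set such that the $D_{\gamma_i}$ are linearly independent. By Lemma~\ref{series}, $D=\sum_i2^{-i}D_{\gamma_i}^2$ belongs to $\Uc(G)$. On the space $\mathfrak m$ of real smooth functions vanishing at $\one$ we have
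$$u_D(f^2)=2\sum_i2^{-i}\bigl((D_{\gamma_i}f)(\one)\bigr)^2.$$
Suppose that $D\in\Uc_0(G)$. By the Leibniz rule, $u_D(f^2)$ is then a finite sum of products of two linear functionals of $f$, so it vanishes on a subspace of finite codimension in~$\mathfrak m$. All the functionals $f\mapsto(D_{\gamma_i}f)(\one)$ vanish on that subspace. This contradicts their linear independence.
\end{proof}

\begin{corollary}
If $G$ is metrizable, then $\Uc_0(G)=\Uc(G)$ if and only if the operators $D_\gamma$, $\gamma\in\Lg(G)$, span a finite-dimensional space.
\end{corollary}

\begin{proof}
Given any sequence $(\gamma_i)$, we can choose $t_i>0$ so small that $\gamma_i(t_i\,\cdot)$ converges to the trivial one-parameter subgroup. This only replaces $D_{\gamma_i}$ by $t_iD_{\gamma_i}$.
\end{proof}

\begin{example}
The equality fails for every infinite-dimensional Banach space. It also fails for the compact group $(\RR/{\mathbb Z})^{\NN}$. So for locally compact groups an identification of $\Uc(G)$ with an enveloping algebra, as discussed in \cite[Remark 3.15]{BN14}, must in general involve a completion. The equality does hold for $\RR^{(\NN)}$ with its finest locally convex topology, where all compact sets are finite-dimensional.
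\end{example}

\section{A local operator that is not determined by Taylor series}\label{Sect4}

This section leads to Theorem~\ref{main}. We will average a function $\Phi(x,y)$ over proportional, nearly Gaussian vectors $x,y$ in dimension $2^n$, with $x$ small, $y$ large, and $\langle x,y\rangle$ close to a fixed number~$\lambda$. In a suitable geometry these averages converge as $n\to\infty$. The limit is local in $x$, because $x\to0$. Nevertheless it takes the value $\varphi(\lambda)$ on $\Phi(x,y)=\varphi(\langle x,y\rangle)$, even if $\varphi$ vanishes near~$0$. Throughout the section, constants $C$ without subscripts are independent of $n$, of the functions, and of the parameters $\alpha,\beta,\lambda$.

\subsection*{A norm of Enflo-Davie type}

\begin{notation}
For $n\ge1$ let $H_n$ be a Euclidean space of dimension $d_n=2^n$. Let $H$ be the algebraic orthogonal sum of these spaces, with Euclidean norm $|\cdot|$ and projections $P_n\colon H\to H_n$. The Laplacian in the directions of $H_n$ is denoted by~$\Delta_n$. Put
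$$V_n=H_n\oplus H_{n+1},\qquad R_n=3d_n\Bigl(\frac{P_n}{d_n}-\frac{P_{n+1}}{d_{n+1}}\Bigr)=3P_n-\tfrac32P_{n+1}.$$
Then $\dim V_n=3d_n$, and $R_n$ has trace $0$ and Euclidean operator norm~$3$. Given an orthonormal basis $\Bc_n$ of each $V_n$, define a second norm on $H$ by
\begin{equation}\label{norm}
\|y\|^4=\sum_{n\ge1}\frac1{3d_n}\sum_{e\in\Bc_n}\langle y,e\rangle^4.
\end{equation}
\end{notation}

\begin{lemma}\label{bases}
The bases $\Bc_n$ can be chosen so that the following hold for all~$n$.
\begin{itemize}
\item[(a)] $\|y\|\le d_n^{-1/4}|y|$ for $y\in H_n$.
\item[(b)] $|\langle e,y\rangle|\le2d_n^{1/4}\|y\|$ and $|\langle\xi,y\rangle|\le2d_n^{1/2}|\xi|\,\|y\|$ for $e\in\Bc_n$, $\xi\in V_n$, $y\in H$.
\item[(c)] $\EE\exp(2\|\eta\|)\le C$ if $\eta$ is a standard Gaussian vector in $H_n$.
\item[(d)] $(3d_n)^{-1}\sum_{e\in\Bc_n}\|R_ne\|\le Cn\,d_n^{-1/2}$.
\end{itemize}
\end{lemma}

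\begin{proof}
The first three assertions hold for any choice of bases. If $y\in H_n$, only $\Bc_{n-1}$ and $\Bc_n$ contribute to \eqref{norm}, so $\|y\|^4\le(\frac2{3d_n}+\frac1{3d_n})|y|^4$. This is (a). Assertion (b) follows from $\langle e,y\rangle^4\le3d_n\|y\|^4$ and $\sum_{e\in\Bc_n}\langle e,y\rangle^2\le3d_n\|y\|^2$.

For (c), note that $\|\eta\|^4$ is a combination of fourth powers of centered Gaussian variables of variance at most~$1$, with positive coefficients of sum at most~$2$. By Minkowski's inequality, $(\EE\|\eta\|^{4k})^{1/k}\le2(4k)^2$ for $k\ge1$. Hence $\EE\|\eta\|^k\le(3\sqrt k)^k$, and we sum the exponential series.

For (d), choose the bases independently at random according to Haar measure. Let $\theta$ be uniformly distributed on the unit sphere of an $N$-dimensional subspace. For any vector $a$, and any symmetric operator $R$ of trace $0$ on that subspace,
$$\EE\langle a,\theta\rangle^4\le\frac{3|a|^4}{N(N+2)},\qquad \EE\langle R\theta,\theta\rangle^2=\frac{2\operatorname{Tr}R^2}{N(N+2)}.$$
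Let $e$ be one of the vectors of $\Bc_n$. Only the vectors $e'$ of $\Bc_{n-1}$, $\Bc_n$ and $\Bc_{n+1}$ contribute to $\|R_ne\|^4$. Conditionally on $e$, each $e'\ne e$ is uniform on the sphere of a subspace of dimension at least $d_n$, so $\EE\langle R_ne,e'\rangle^4\le243\,d_n^{-2}$. The term $e'=e$ contributes at most $(3d_n)^{-1}\cdot9\,\EE\langle R_ne,e\rangle^2\le18\,d_n^{-2}$. Thus $\EE\|R_ne\|^4\le750\,d_n^{-2}$, and
$$\sum_{n\ge1}\frac{d_n^2}{n^2}\cdot\frac1{3d_n}\sum_{e\in\Bc_n}\|R_ne\|^4$$
has finite expectation. Any choice of bases for which this sum is finite satisfies (d), by H\"older's inequality.
\end{proof}

We fix such bases from now on. We also fix the weight
$$w(y)=\exp(\|y\|^{1/20})\qquad(y\in H),$$
which grows faster than every power of $\|y\|$. For $\beta,s\ge0$ it satisfies
\begin{equation}\label{weight}
\|y\|\le\beta s\ \Longrightarrow\ w(y)\le\exp(\beta^{1/10}+1+s).
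\end{equation}

\subsection*{Gaussian interpolation}

Let $g_n$ be the standard Gaussian density on $H_n$. To obtain compact supports we truncate it, and put
$$\rho_n(\eta)=\kappa_n\,\chi\Bigl(\frac{|\eta|^2}{4d_n}\Bigr)g_n(\eta),\qquad
\sigma_n(\eta)=\frac{\kappa_n}{2d_n}\,\chi'\Bigl(\frac{|\eta|^2}{4d_n}\Bigr)g_n(\eta),$$
where $\kappa_n$ is chosen so that $\int\rho_n=1$. Markov's inequality gives $\kappa_n\le2$. Thus $\rho_n\le2g_n$ and $|\sigma_n|\le Cg_n/d_n$, and both functions are supported in $\{|\eta|\le2d_n^{1/2}\}$. Since $\nabla\rho_n=(\sigma_n-\rho_n)\eta$, every $\Cc^1$ vector field $W$ on $H_n$ satisfies
\begin{equation}\label{stein}
\int\langle\eta,W\rangle\rho_n=\int(\dv W)\rho_n+\int\langle\eta,W\rangle\sigma_n.
\end{equation}

In the next lemma, the superscripts $x$ and $y$ indicate the variable in which $\Phi(x,y)$ is differentiated.

\begin{lemma}\label{key}
Let $n\ge1$ and $\alpha,\beta,M\ge0$. For $m\in\{n,n+1\}$ let $a_m,b_m$ be real $\Cc^1$ functions on $[0,1]$ such that
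$$|a_m|,|a_m'|\le\alpha,\qquad|b_m|,|b_m'|\le\beta,\qquad a_nb_n+a_{n+1}b_{n+1}\ \text{is constant}.$$
Let $\Phi\in\Cc^2(V_n\times V_n)$. Assume that at every point $(x,y)$ with $|x|\le3\alpha d_n^{-1/2}$ the numbers
\begin{equation}\label{five}
d_n^{-1/2}\partial^x_\xi\Phi,\qquad\partial^y_v\Phi,\qquad d_n^{-3/4}\partial^x_e\partial^x_\xi\Phi,\qquad d_n^{-1/4}\partial^x_e\partial^y_v\Phi,\qquad d_n^{1/2}\Delta^y_m\Phi
\end{equation}
have modulus at most $Mw(y)$, for all $e\in\Bc_n$, $m\in\{n,n+1\}$, and $\xi,v\in V_n$ with $|\xi|\le1$, $\|v\|\le1$. Put
$$I(t)=\iint\Phi\Bigl(\sum_m\frac{a_m(t)}{d_m}\eta_m,\ \sum_mb_m(t)\eta_m\Bigr)\rho_n(\eta_n)\rho_{n+1}(\eta_{n+1})\,\de\eta_n\,\de\eta_{n+1}.$$
Then
$$|I(1)-I(0)|\le Cn\,2^{-n/4}(1+\alpha+\beta)^2\exp(\beta^{1/10})\,M.$$
\end{lemma}

\begin{proof}
Write $(x,y)$ for the argument of $\Phi$ in the integral, and $s=\|\eta_n\|+\|\eta_{n+1}\|$. All integrals below are taken over the set where $|\eta_m|\le2d_m^{1/2}$ for both values of~$m$. There $|x|^2\le6\alpha^2/d_n$, so the bounds on \eqref{five} apply, and $\|y\|\le\beta s$. We have
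$$I'(t)=\sum_m\iint\langle\eta_m,W_m\rangle\rho_n\rho_{n+1},\qquad
W_m=P_m\Bigl(\frac{a_m'}{d_m}\nabla^x\Phi+b_m'\nabla^y\Phi\Bigr).$$
Apply \eqref{stein} in the variable $\eta_m$. For a bilinear form $B$ on $V_n$, the sum $\sum_eB(e,P_me)$ does not depend on the orthonormal basis, so it can be computed with~$\Bc_n$. The divergence with respect to $\eta_m$ is therefore
$$\dv W_m=\frac{a_ma_m'}{d_m^2}\sum_{e\in\Bc_n}\partial^x_e\partial^x_{P_me}\Phi
+\frac{(a_mb_m)'}{d_m}\sum_{e\in\Bc_n}\partial^x_e\partial^y_{P_me}\Phi
+b_mb_m'\,\Delta^y_m\Phi.$$
The first term has modulus at most $3\alpha^2d_n^{-1/4}Mw(y)$, and the third at most $\beta^2d_n^{-1/2}Mw(y)$. The middle terms have to be added before they are estimated. Since $(a_{n+1}b_{n+1})'=-(a_nb_n)'$, their sum over $m$ is
$$(a_nb_n)'\,\frac1{3d_n}\sum_{e\in\Bc_n}\partial^x_e\partial^y_{R_ne}\Phi.$$
By Lemma~\ref{bases}(d), its modulus is at most $2\alpha\beta\cdot d_n^{1/4}Mw(y)\cdot Cn\,d_n^{-1/2}$.

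For the terms containing $\sigma_m$ we use $|\langle\eta_m,W_m\rangle|\le(2\alpha+\beta s)Mw(y)$ and $|\sigma_m|\le Cg_m/d_n$. Altogether,
$$|I'(t)|\le Cn\,d_n^{-1/4}(1+\alpha+\beta)^2M\iint(1+s)\,w(y)\,g_ng_{n+1}.$$
By \eqref{weight} and Lemma~\ref{bases}(c), the last integral is at most $C\exp(\beta^{1/10})$.
\end{proof}

\subsection*{Construction of point derivations}

\begin{definition}\label{adm}
An \emph{admissible system} $(\Xc,K,J,\delta)$ consists of a Banach space $\Xc$, a compact absolutely convex set $K\subseteq\Xc$, a linear map $J\colon H\to\Xc$, and a map $\delta\colon\bigcup_nV_n\to\Xc$ of class $\Cc^2$ on each $V_n$, with the following property. For every $n$, the vectors
\begin{equation}\label{vectors}
d_n^{-1/4}Je,\qquad d_n^{-1/2}J\xi,\qquad\frac{\delta(y)}{w(y)},\qquad\frac{\partial_v\delta(y)}{w(y)},\qquad\frac{d_n^{1/2}\Delta_m\delta(y)}{w(y)}
\end{equation}
belong to $nK$, for all $e\in\Bc_n$, $m\in\{n,n+1\}$, and $\xi,y,v\in V_n$ with $|\xi|\le1$, $\|v\|\le1$.

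Given such a system, $f\in\Ci(\Xc)$, and $r>0$, we write
$$\Phi_f(x,y)=f'(Jx)\,\delta(y),\qquad q_r(f)=p_{rK,K,3}(f).$$
Thus $q_r(f)$ is the supremum of $|f^{(j)}(z)(v_1,\dots,v_j)|$ over $z\in rK$, $v_i\in K$ and $j\le3$. It increases with~$r$.
\end{definition}

\begin{proposition}\label{ulambda}
Let $(\Xc,K,J,\delta)$ be an admissible system, and put $\Theta(\lambda)=(1+\lambda)^2\exp(\lambda^{1/5})$. For all $\lambda>0$ and $f\in\Ci(\Xc)$, the numbers
$$u_{\lambda,n}(f)=\int_{H_n}\Phi_f\Bigl(\frac{\eta}{n^2d_n},\,\lambda n^2\eta\Bigr)\rho_n(\eta)\,\de\eta$$
converge as $n\to\infty$. Their limit $u_\lambda(f)$ has the following properties.
\begin{itemize}
\item[(a)] For every $r>0$ we have $|u_\lambda(f)|\le C_r\Theta(\lambda)q_r(f)$, with $C_r$ independent of $\lambda$ and $f$.
\item[(b)] $u_\lambda(fg)=f(0)u_\lambda(g)+g(0)u_\lambda(f)$.
\item[(c)] If $f$ is a continuous homogeneous polynomial of degree $k+1\ge1$, then $u_\lambda(f)=\lambda^ku_1(f)$.
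\item[(d)] If $\Phi_f(x,y)=\varphi(\langle x,y\rangle)$ with $\varphi$ bounded and continuous, then $u_\lambda(f)=\varphi(\lambda)$.
\end{itemize}
\end{proposition}

\begin{proof}
If $x\in V_n$ and $|x|\le3\alpha d_n^{-1/2}$, then $Jx\in3n\alpha K$. For $\Phi=\Phi_f$, each number in \eqref{five} is a derivative of $f$ at $Jx$ of order at most~$3$, evaluated on vectors from \eqref{vectors}. So Lemma~\ref{key} applies to $\Phi_f$ with
\begin{equation}\label{M}
M=n^3q_{3n\alpha}(f).
\end{equation}
Since $w\ge1$, it applies with the same $M$ to the function $(x,y)\mapsto f(Jx)$. We will use it along three different paths.

Step 1: Convergence and (a). Take
$$\begin{aligned}
a_n&=n^{-2}\cos\tfrac{\pi t}2,& b_n&=\lambda n^2\cos\tfrac{\pi t}2,\\
a_{n+1}&=(n+1)^{-2}\sin\tfrac{\pi t}2,\qquad& b_{n+1}&=\lambda(n+1)^2\sin\tfrac{\pi t}2.
\end{aligned}$$
Then $a_nb_n+a_{n+1}b_{n+1}=\lambda$, $I(0)=u_{\lambda,n}(f)$, and $I(1)=u_{\lambda,n+1}(f)$. We may use $\alpha=2n^{-2}$ and $\beta=8\lambda n^2$, for which $\beta^{1/10}\le\lambda^{1/5}+2n^{2/5}$. Therefore
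\begin{equation}\label{tele}
|u_{\lambda,n+1}(f)-u_{\lambda,n}(f)|\le Cn^8\,2^{-n/4}\exp(2n^{2/5})\,\Theta(\lambda)\,q_{6/n}(f).
\end{equation}
The right-hand side is summable in $n$, so the limit exists.

On the support of $\rho_n$, the value of $\Phi_f$ in the definition of $u_{\lambda,n}(f)$ is bounded by $n\,w(\lambda n^2\eta)\,q_{6/n}(f)$. By \eqref{weight} and Lemma~\ref{bases}(c),
\begin{equation}\label{L2}
\Bigl(\int\Bigl|\Phi_f\Bigl(\frac{\eta}{n^2d_n},\lambda n^2\eta\Bigr)\Bigr|^2\rho_n\Bigr)^{1/2}\le Cn\exp(2n^{2/5})\,\Theta(\lambda)\,q_{6/n}(f).
\end{equation}
Given $r$, fix $n_0\ge6/r$. Assertion (a) follows by using \eqref{L2} for $n=n_0$ and summing \eqref{tele} over $n\ge n_0$.

Step 2: Proof of (b). Put $h=|f-f(0)|^2$. Apply Lemma~\ref{key} to $(x,y)\mapsto h(Jx)$, with $a_n=tn^{-2}$ and $a_{n+1}=b_n=b_{n+1}=0$. Here $I(0)=0$, so
\begin{equation}\label{conc}
\int\Bigl|f\Bigl(\frac{J\eta}{n^2d_n}\Bigr)-f(0)\Bigr|^2\rho_n\le Cn^4\,2^{-n/4}q_3(h).
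\end{equation}
There is a similar estimate for $g$. Now
$$\Phi_{fg}-f(0)\Phi_g-g(0)\Phi_f=(f(Jx)-f(0))\Phi_g+(g(Jx)-g(0))\Phi_f.$$
By \eqref{L2}, \eqref{conc} and the Cauchy-Schwarz inequality, the integral of the right-hand side tends to $0$ as $n\to\infty$.

Step 3: Proof of (c). Take $a_n=\lambda^tn^{-2}$, $b_n=\lambda^{1-t}n^2$, and $a_{n+1}=b_{n+1}=0$. We may use $\alpha=C_\lambda n^{-2}$ and $\beta=C_\lambda n^2$. Since $\Phi_f$ is homogeneous of degree $k$ in $x$, we have $I(0)=u_{\lambda,n}(f)$ and $I(1)=\lambda^ku_{1,n}(f)$. By Lemma~\ref{key} and \eqref{M}, the difference tends to~$0$.

Step 4: Proof of (d). In this case $u_{\lambda,n}(f)=\int\varphi(\lambda|\eta|^2/d_n)\rho_n$. The law of large numbers and the bound $\rho_n\le2g_n$ show that $|\eta|^2/d_n\to1$ in probability with respect to~$\rho_n$.
\end{proof}

\subsection*{Construction of the Banach space}

Assertion (d) above is useful only if a smooth function with the required $\Phi_f$ exists. The next proposition provides one.

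\begin{proposition}\label{space}
There is an admissible system $(\Xc,K,J,\delta)$, with $\Xc$ a closed subspace of $c_0$, that has the following property. For every real $\varphi\in\Ci(\RR)$ with compact support in $(0,\infty)$, there is a real function $f\in\Ci(\Xc)$, flat at $0$, such that $\Phi_f(x,y)=\varphi(\langle x,y\rangle)$.
\end{proposition}

\begin{proof}
Step 1: An admissible system in a larger space. Let $H^*$ be the dual of $(H,\|\cdot\|)$. For a real function $g$ on $H$ that is smooth on every finite-dimensional subspace, let $\|g\|_Z$ be the supremum of all the numbers
$$w(y)^{-1/2}|\partial_{v_1}\cdots\partial_{v_j}g(y)|\qquad\text{and}\qquad w(y)^{-1/2}d_m^{1/2}|\Delta_mg(y)|,$$
where $y,v_i\in H$, $\|v_i\|\le1$, $0\le j\le3$, and $m\ge1$. Let $Z$ be the normed space of those $g$ with $\|g\|_Z<\infty$. Put
$$\Xc_0=H^*\times Z^*,\qquad J_0\xi=(\langle\xi,\cdot\rangle,0),\qquad\delta_0(y)=(0,{\rm ev}_y),$$
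where ${\rm ev}_y(g)=g(y)$ and $\Xc_0$ has the maximum norm.

For $j\le3$ and $\|v_i\|\le1$, the functional $g\mapsto\partial_{v_1}\cdots\partial_{v_j}g(y)$ has norm at most $w(y)^{1/2}$. By Taylor's formula, $\delta_0$ is therefore of class $\Cc^2$ on each $V_n$, and its first and second derivatives are given by these functionals.

Let $Q_n$ be the set of the vectors \eqref{vectors}, formed with $J_0$ and $\delta_0$, together with the vectors $\partial_v\partial_{v'}\delta_0(y)/w(y)$ for $y,v,v'\in V_n$ and $\|v\|,\|v'\|\le1$. The vectors that involve $J_0$ lie in a finite-dimensional space and have norm at most $2$, by Lemma~\ref{bases}(b). Those that involve $\delta_0$ depend continuously on $(y,v,v')$ and have norm at most $w(y)^{-1/2}$, which tends to $0$ as $y\to\infty$ in~$V_n$. Hence $Q_n$ is a relatively compact subset of the ball of radius~$2$. It follows that the closed absolutely convex hull $K_0$ of $\bigcup_nn^{-1}Q_n$ is compact, and $(\Xc_0,K_0,J_0,\delta_0)$ is admissible.

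Step 2: The flat function. For $k\ge0$ and $x_0,\dots,x_k\in H^*$ define a function on $H$ by
$$F_k(x_0;x_1,\dots,x_k)(y)=\varphi^{(k)}(x_0(y))\,x_1(y)\cdots x_k(y).$$
We claim that its $Z$-norm is bounded when $x_0,\dots,x_k$ stay in a bounded set. The function has the form $\psi(x_0(y),\dots,x_k(y))$, where $\psi$ and its derivatives grow at most polynomially. So its derivatives of order at most $3$ along vectors with $\|v_i\|\le1$ are bounded by a constant times $(1+\|y\|)^k$. Let $x_{i,m}\in H_m$ represent the restriction of $x_i$ to~$H_m$. Lemma~\ref{bases}(a) gives $|x_{i,m}|\le d_m^{-1/4}\|x_i\|$. Hence
$$\Delta_m\bigl[\psi(x_0(y),\dots,x_k(y))\bigr]=\sum_{i,j}(\partial_i\partial_j\psi)(x_0(y),\dots,x_k(y))\,\langle x_{i,m},x_{j,m}\rangle$$
is bounded by a constant times $d_m^{-1/2}(1+\|y\|)^k$. Since $(1+\|y\|)^kw(y)^{-1/2}$ is bounded, the claim follows.

As functions of $y$, we have
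$$F_k(x+h;\,\cdot\,)-F_k(x;\,\cdot\,)-F_{k+1}(x;h,\,\cdot\,)=\int_0^1(1-s)F_{k+2}(x+sh;h,h,\,\cdot\,)\,\de s,$$
and derivatives in $y$ may be taken under the integral. By the claim, the $Z$-norm of this expression is $O(\|h\|^2)$ as $h\to0$, uniformly for the remaining arguments in bounded sets. Thus $F_0\colon H^*\to Z$ is Fr\'echet smooth and $F_0^{(k)}=F_k$. All these derivatives vanish at $0$, because $\varphi$ vanishes near~$0$. Consequently
$$\widetilde f(x,\zeta)=\zeta(F_0(x))$$
is a smooth function on $\Xc_0$ which is flat at~$0$. It is linear in $\zeta$, so
\begin{equation}\label{pairing}
\widetilde f{\,}'(J_0x)\,\delta_0(y)=\varphi(\langle x,y\rangle).
\end{equation}

Step 3: Passage to a subspace of $c_0$. Apply Lemma~\ref{factor} to $K_0$, obtaining $\Xc_1$, $\Xc$, $A$ and~$T$. The maps $J_0$ and $\delta_0$ take their values on each $V_n$ in~$\Xc_1$. By compactness, the topologies of $\Xc_0$ and $\Xc_1$ agree on~$K_0$. On $V_n$, the map $\delta_0$ and its first and second derivatives along vectors of norm at most $1$ are products of $nw(y)$ with continuous $K_0$-valued maps. They are therefore continuous with values in~$\Xc_1$. By the fundamental theorem of calculus, $\delta_0\colon V_n\to\Xc_1$ is of class $\Cc^2$, with the same derivatives.

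Hence $(\Xc,AK_0,AJ_0,A\delta_0)$ is admissible. The function $f=\widetilde f\circ T$ is smooth and flat at $0$, and \eqref{pairing} gives the required formula for~$\Phi_f$.
\end{proof}

\subsection*{The main theorem}

\begin{theorem}\label{main}
There exist a closed linear subspace $\Xc$ of $c_0$, an operator $D\in\Uc(\Xc)$, and a real function $f_0\in\Ci(\Xc)$ with the following properties.
\begin{itemize}
\item[(a)] $f_0^{(k)}(0)=0$ for every $k\ge0$, and $(Df_0)(0)=1$.
\item[(b)] If $f\in\Ci(\Xc)$ is real analytic on an open set, then $Df=0$ on that set.
\item[(c)] $D(fg)=f\,Dg+g\,Df$ for all $f,g\in\Ci(\Xc)$.
\end{itemize}
In particular, $\Uc_0(\Xc)$ is not dense in $\Uc(\Xc)$.
\end{theorem}

\begin{proof}
Take the admissible system of Proposition~\ref{space}, and let
$$\nu(\lambda)=\exp(-\lambda^{1/4})\sin(\lambda^{1/4})\qquad(\lambda>0).$$
Since $(1-{\rm i})^4$ is real, the substitution $\lambda=t^4$ gives
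\begin{equation}\label{moments}
\int_0^\infty\lambda^k\nu(\lambda)\,\de\lambda=4\operatorname{Im}\frac{(4k+3)!}{(1-{\rm i})^{4k+4}}=0\qquad(k=0,1,2,\dots).
\end{equation}
The function $\Theta\nu$ is integrable, and $\lambda\mapsto u_\lambda(f)$ is measurable as a pointwise limit of continuous functions. So we can define
$$u(f)=\int_0^\infty u_\lambda(f)\,\nu(\lambda)\,\de\lambda.$$
By Proposition~\ref{ulambda}(a),
\begin{equation}\label{bound}
(\forall r>0)(\exists C_r>0)(\forall f\in\Ci(\Xc))\quad|u(f)|\le C_r\,q_r(f).
\end{equation}
Every neighborhood of $0$ contains some $rK$, so $u$ is a local functional. By Proposition~\ref{ulambda}(b), it is a point derivation at~$0$.

The functional $u$ annihilates the constants. By Proposition~\ref{ulambda}(c) and \eqref{moments}, it annihilates all continuous polynomials. If $f$ is real analytic near $0$, then its Taylor polynomials converge to $f$, with their derivatives of order at most $3$, uniformly on some ball around~$0$. Using \eqref{bound} for small $r$, we get $u(f)=0$.

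Choose a real $\varphi\in\Ci(\RR)$ with compact support in $(0,\infty)$ and $\int\varphi\nu=1$. Let $f_0$ be the corresponding flat function from Proposition~\ref{space}. By Proposition~\ref{ulambda}(d), $u(f_0)=\int\varphi\nu=1$.

Finally, put $(Df)(z)=u(f(z+\cdot))$. The map
$$(z,v_1,\dots,v_j)\mapsto(\partial_{v_1}\cdots\partial_{v_j}f)(z+\cdot)$$
is continuous from $\Xc^{j+1}$ to $\Ec(\Xc)$, because the derivatives of $f$ are jointly continuous and the seminorms involve only compact sets. For the same reason, the difference quotients $\int_0^1(\partial_vf)(z+stv+\cdot)\,\de s$ converge in $\Ec(\Xc)$ to $(\partial_vf)(z+\cdot)$ as $t\to0$. Hence $\partial_vDf=D\partial_vf$, and $Df$ is smooth. From \eqref{bound} we get
$$p_{K',\Lambda,k}(Df)\le C_1\,p_{K'+K,\,\Lambda\cup K,\,k+3}(f),$$
so $D$ is continuous. It commutes with translations, and it is local because $u$ is. Assertions (a)--(c) are now the properties of $u$ established above, and the last assertion follows from Remark~\ref{closure}.
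\end{proof}

Closed subspaces of $c_0$ have $\Ci$ bump functions and $\Ci$ partitions of unity \cite{BF66}. We use this in the following consequence.

\begin{corollary}\label{weier}
Let $\Xc$, $K$ and $f_0$ be as above. For every $r>0$ there is $\varepsilon>0$ such that every function $h$ that is real analytic on a neighborhood of the compact set $rK$ satisfies
$$\max_{0\le j\le3}\ \sup_{z\in rK}\ \sup_{v_1,\dots,v_j\in K}\bigl|(f_0-h)^{(j)}(z)(v_1,\dots,v_j)\bigr|\ge\varepsilon.$$
In particular, for $3\le k\le\infty$, neither the continuous polynomials nor the real analytic functions are dense in $\Cc^k(\Xc)$ for the compact-open $\Cc^k$ topology.
\end{corollary}

\begin{proof}
After multiplying $h$ by a smooth function that equals $1$ near $rK$ and is supported in the domain of $h$, we may assume that $h\in\Ci(\Xc)$. Then $u(h)=0$, and \eqref{bound} gives $1=u(f_0-h)\le C_r\,q_r(f_0-h)$.
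\end{proof}

\begin{remark}
The functional $u$ is a distribution of order at most $3$ whose support, in the sense of \cite{BN14}, is $\{0\}$. It is not a limit of linear combinations of derivatives of the Dirac measure, even in the weak topology. So Schwartz's theorem fails on~$\Xc$. Theorem~\ref{main} also shows that the boundedness of the derivatives of the bump function cannot be omitted from \cite[Cor. 5.3]{BN14}. We do not know whether Corollary~\ref{weier} has an analogue for $k=2$.
\end{remark}

\section{Structure of invariant local operators on Banach-Lie groups}\label{Sect5}

We now show that the approximation property rules out operators like the one in Theorem~\ref{main}, and leads to a complete description of $\Uc(G)$. Let $G$ be a Banach-Lie group with Lie algebra~$\g$. Recall that $\g$ has the \emph{approximation property} if its identity operator is a limit of finite-rank operators, uniformly on compact sets.

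\subsection*{General results}

The elements of $\Uc(G)$ act on globally defined functions, so we need a supply of these.

\begin{definition}\label{enough}
We say that $G$ has \emph{enough smooth functions} if there is an open ball $\Omega\subseteq\g$ around $0$, mapped diffeomorphically by $\exp$ onto an open set, such that the closure of $\{f\circ\exp|_\Omega:f\in\Ec(G)\}$ in $\Ec(\Omega)$ contains $\ell|_\Omega$ for every $\ell\in\g^*$.
\end{definition}

\begin{lemma}\label{linear}
The group $G$ has enough smooth functions in each of the following cases:
\begin{itemize}
\item[(a)] There is a nonzero smooth function on $\g$ with bounded support.
\item[(b)] There is a continuous homomorphism $\pi$ from $G$ into the unit group of a Banach algebra such that $\de\pi$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a) there are smooth functions on $\g$ that equal $1$ near $0$ and have arbitrarily small support. Multiply $\ell$ by one of them, transfer the product to $G$, and extend it by zero.

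In case (b), for $x$ in a small ball $\Omega$ we have
$$\de\pi(x)=\sum_{n\ge1}\frac{(-1)^{n+1}}n(\pi(\exp x)-1)^n,$$
and the series converges uniformly together with each derivative. So the closure in Definition~\ref{enough} contains $\omega\circ\de\pi$ for every continuous real-linear functional $\omega$ on the algebra. These functionals form a weak$^*$ dense subspace of~$\g^*$. By the Mackey-Arens theorem, this subspace is also dense for uniform convergence on compact sets, hence for the topology induced by $\Ec(\Omega)$.
\end{proof}

\begin{lemma}\label{localize}
Let $u$ be a local functional on $G$ and let $U$ be a neighborhood of $\one$. Then $|u|\le Cp_{K,\Lambda,k}$ for some seminorm with $K\subseteq U$.
\end{lemma}

\begin{proof}
Start with any estimate $|u|\le Cp_{K_0,\Lambda,k}$. Let $N$ be the set of $a\in G$ such that $f(a)=f(\one)$ for all $f\in\Ec(G)$. Since $\Ec(G)$ is invariant under right translations, $f(ax)=f(x)$ for all $a\in N$, $x\in G$ and $f\in\Ec(G)$.

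Let $V$ be an open neighborhood of $\one$ with $\overline V\subseteq U$. The compact set $K_1=K_0\setminus NV$ is disjoint from~$N$. A finite sum of squares therefore gives a real $h\in\Ec(G)$ with $h(\one)=0$ and $h\ge1$ on~$K_1$. The function $\psi=\chi(h)$ equals $1$ near $\one$ and $0$ near~$K_1$. Hence
$$|u(f)|=|u(\psi f)|\le Cp_{K_2,\Lambda,k}(f),\qquad\text{where }K_2=K_0\cap\supp\psi\subseteq NV.$$
Cover $K_2$ by finitely many sets $a_iV$ with $a_i\in N$, and take $K=\bigcup_i(a_i^{-1}K_2\cap\overline V)$. As $f$ and all its derivatives are invariant under $N$, we have $p_{K_2,\Lambda,k}(f)\le p_{K,\Lambda,k}(f)$.
\end{proof}

The first step of the next proof is the standard use of the approximation property, as in \cite{BG76} and \cite{PG76}.

\begin{lemma}\label{approx}
Assume that $\g$ has the approximation property and that $\Omega$ is as in Definition~\ref{enough}. Let $h\in\Ec(\Omega)$, let $\varepsilon>0$, and let $p=p_{K,\Lambda,k}$ be a seminorm on $\Ec(\Omega)$. Then $p(h-f\circ\exp)<\varepsilon$ for some $f\in\Ec(G)$. If $h^{(j)}(0)=0$ for $0\le j\le k$, then $f$ can be chosen to vanish near~$\one$.
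\end{lemma}

\begin{proof}
We may assume that $0\in K$. If a finite-rank operator $T$ is close enough to the identity on $K\cup\Lambda$, then $TK\subseteq\Omega$ and $p(h-h\circ T)<\varepsilon$. This follows from compactness and the joint continuity of the derivatives of~$h$. Choose a smooth function $h_1$ on the finite-dimensional space $T\g$ that agrees with $h$ near~$TK$.

If $h^{(j)}(0)=0$ for $j\le k$, then $h_1(z)\chi(|z|^2/s^2)$ has $\Cc^k$ norm $O(s)$ as $s\to0$, where $|\cdot|$ is a Euclidean norm on~$T\g$. By subtracting this function for a small $s$, we arrange in this case that $h_1$ vanishes near $0$, while still $p(h-h_1\circ T)<\varepsilon$.

In coordinates on $T\g$ we have $h_1\circ T=h_1(\ell_1,\dots,\ell_m)$ with $\ell_i\in\g^*$. Take $f=h_1(f_1,\dots,f_m)$, where the $f_i\in\Ec(G)$ are real and the numbers $p(\ell_i-f_i\circ\exp)$ are sufficiently small. The values $f_i(\one)$ are then small as well. So $f$ vanishes near $\one$ if $h_1$ vanishes near~$0$.
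\end{proof}

Let $\widehat S^j(\g)$ be the completed projective symmetric tensor power of $\g$, with $\widehat S^0(\g)=\RR$. We use two standard facts \cite{Fl97}. First, for $j\ge1$ every $t\in\widehat S^j(\g)$ can be written as $t=\sum_ic_ix_i^{\otimes j}$ with $\sum|c_i|<\infty$ and $x_i\to0$. Second, the dual of $\widehat S^j(\g)$ is the space of continuous $j$-homogeneous polynomials, with the pairing $\langle t,P\rangle=\sum_ic_iP(x_i)$.

For compact $K\subseteq\g$, the closed absolutely convex hull of $\{x^{\otimes j}:x\in K\}$ is compact in $\widehat S^j(\g)$. By the bipolar theorem, every functional on these polynomials that is continuous for uniform convergence on compact sets therefore has the form $\langle t,\cdot\rangle$.

For $t$ as above, define
$$\Sym(t)=\sum_ic_iD_{x_i}^j,$$
which belongs to $\Uc(G)$ by Lemma~\ref{series}. Writing $(\tau_jh)(x)=h^{(j)}(0)(x,\dots,x)$, we have
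\begin{equation}\label{sym}
u_{\Sym(t)}(f)=\langle t,\tau_j(f\circ\exp)\rangle.
\end{equation}
So $\Sym(t)$ does not depend on the chosen representation of~$t$. We let scalars act as scalars, and extend $\Sym$ complex-linearly to the algebraic direct sum over~$j$.

\begin{theorem}\label{pbw}
Let $G$ be a Banach-Lie group with enough smooth functions whose Lie algebra $\g$ has the approximation property. Then
$$\Sym\colon\bigoplus_{j\ge0}\widehat S^j(\g)_{\CC}\to\Uc(G)$$
is a linear isomorphism, and it maps the algebraic symmetric tensors onto $\Uc_0(G)$. In particular, every invariant local operator is a differential operator of finite order, and $\Uc_0(G)$ is dense in $\Uc(G)$.
\end{theorem}

\begin{proof}
Let $D\in\Uc(G)$. By Lemmas \ref{localize} and~\ref{chart}, there is a seminorm $p$ on $\Ec(\Omega)$, of some order $k$, with $|u_D(f)|\le Cp(f\circ\exp)$. The Hahn-Banach theorem gives a functional $\widetilde u$ on $\Ec(\Omega)$ with $|\widetilde u|\le Cp$ and $\widetilde u(f\circ\exp)=u_D(f)$. By Lemma~\ref{approx} and the locality of $u_D$, we have $\widetilde u(h)=0$ whenever $h^{(j)}(0)=0$ for $j\le k$. Thus
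$$u_D(f)=\sum_{j=0}^k\frac1{j!}\,\widetilde u\bigl(\tau_j(f\circ\exp)\bigr).$$
By polarization, the restriction of $\widetilde u$ to the $j$-homogeneous polynomials is continuous for uniform convergence on compact sets. So it is given by an element of $\widehat S^j(\g)_{\CC}$, and \eqref{sym} shows that $D$ is in the range of $\Sym$.

Suppose that $\Sym(\sum_jt_j)=0$. The functional $h\mapsto\sum_j\langle t_j,\tau_jh\rangle$ is continuous on $\Ec(\Omega)$ and vanishes on the functions $f\circ\exp$. These are dense by Lemma~\ref{approx}. Testing on homogeneous polynomials gives $t_j=0$ for all~$j$.

Finally, $\Uc_0(G)$ is the image of $U(\g_{\CC})$, which is spanned by the powers $x^j$ with $x\in\g$ and $j\ge0$. Hence $\Uc_0(G)$ is the image of the algebraic symmetric tensors. It is dense because $\Sym(t)$ is the limit of the partial sums of its defining series.
\end{proof}

\subsection*{Examples and complements}

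\begin{example}
By Lemma~\ref{linear}(b), Theorem~\ref{pbw} applies to the unit group of every Banach algebra with the approximation property. It also applies to the additive group of every Banach space $\mathcal Y$ with that property: give $\mathcal Y$ the zero product, adjoin a unit, and put $\pi(y)=1+y$. This covers $\ell^1$, $c_0$, all $L^p$ spaces, and the groups $\Cc(S,{\rm GL}_n(\CC))$ with $S$ compact.
\end{example}

\begin{example}
The space $\Xc$ of Theorem~\ref{main} satisfies both conditions of Lemma~\ref{linear}, and $\Sym$ is not surjective for it. So the approximation property cannot be omitted from Theorem~\ref{pbw}.
\end{example}

In finite dimensions, Borel's theorem shows that every linear functional on the enveloping algebra comes from a smooth function. The analogous statement for formal power series can fail even when Theorem~\ref{pbw} applies. The proof is a discrete version of the scaling argument in Proposition~\ref{ulambda}(c), based on Lindeberg's replacement method.

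\begin{proposition}\label{borel}
On $\ell^1\times c_0$ there are continuous homogeneous polynomials $Q_k$ of degree $k+1$, for $k\ge1$, such that $\sum_kQ_k$ is not the Taylor series at $0$ of any smooth function defined near~$0$.
\end{proposition}

\begin{proof}
Index the coordinates of $c_0$ by the disjoint union of the sets $\NN^k$, $k\ge1$, and put
$$Q_k(x,y)=k^{2k}\sum_{i_1,\dots,i_k}y_{i_1\dots i_k}x_{i_1}\cdots x_{i_k}.$$
Suppose that $f$ has the Taylor series $\sum_kQ_k$. We may take $f$ real. Let $F(x)\in c_0^*$ be the derivative of $f$ in the second variable at $(x,0)$. Choose $r,A>0$ such that $\|F(x)\|\le A$ and $\|F''(x)\|\le A$ for $\|x\|\le r$.

Fix $k$. Let $\epsilon_1,\dots,\epsilon_k$ be independent uniform sign vectors, supported on $k$ disjoint blocks of $n$ coordinates each. For $t\in[0,r/k]^k$ put
$$g_n(t)=\EE\,F\Bigl(\frac1n\sum_{j=1}^kt_j\epsilon_j\Bigr)(\epsilon_1\otimes\cdots\otimes\epsilon_k).$$
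The tensor is a unit vector of $c_0$, so $|g_n|\le A$.

Let $0<s<1$, and obtain $\epsilon_1'$ from $\epsilon_1$ by reversing each sign independently with probability $(1-s)/2$. Replace $\epsilon_1$ by $\epsilon_1'$ in the argument of $F$, but not in the tensor. Since $\EE(\epsilon_1\mid\epsilon_1')=s\epsilon_1'$, the new expectation equals $sg_n(t)$. On the other hand, condition on $\epsilon_1,\dots,\epsilon_k$, and replace the coordinates of $\epsilon_1'$ one at a time by their conditional means, which are the coordinates of $s\epsilon_1$. The first-order terms have mean zero, so each of the $n$ replacements changes the expectation by at most $2Ar^2/n^2$. Thus
$$|g_n(st_1,t_2,\dots,t_k)-sg_n(t)|\le2Ar^2/n.$$
Doing this in each variable gives $|g_n(st)|\le s^kA+2kAr^2/n$.

By Taylor's formula, $g_n(st)=k^{2k}s^kt_1\cdots t_k+O(s^{k+1})$ as $s\to0$, uniformly in~$n$. Take all $t_j=r/k$, let $n\to\infty$, divide by $s^k$, and let $s\to0$. We obtain $(kr)^k\le A$ for every $k$, which is impossible.
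\end{proof}

\end{document}
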